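\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mtheorem}{Theorem}
\newtheorem{mprop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\foc}{\mathfrak{foc}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A short construction of centralizers of normal subsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aschbacher and Henke on the largest subgroup which centralizes a normal subsystem of a saturated fusion system. The main tool is a lemma on coprime automorphisms and focal subgroups. The same lemma shortens the construction of the centralizer subsystem.
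\end{abstract}

\maketitle

\section{Introduction}

In a finite group, the centralizer of a normal subgroup is obviously a normal subgroup. For a normal subsystem $\E$ of a saturated fusion system, it is not even obvious that two subgroups which centralize $\E$ generate a third one. The reason is that a morphism of $\E$ may need different extensions in order to act trivially on the two subgroups. Aschbacher \cite[(6.7)]{A} showed that a largest subgroup centralizing $\E$ nevertheless exists. Henke \cite[Theorem~1]{H} gave another proof and added two characterizations of this subgroup. Our aim is to simplify the proof of her theorem.

\smallskip

\textbf{In the whole paper, $\F$ denotes a saturated fusion system over a finite $p$-group $S$, and $\E$ denotes a normal subsystem of $\F$ over $T$.}

\begin{mtheorem}[Aschbacher, Henke]\label{Main}
Write $\X$ for the set of subgroups $X\leq C_S(T)$ with $\E\subseteq C_\F(X)$, and put $C_S(\E):=\langle\X\rangle$.
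\begin{itemize}
\item[(a)] We have $C_S(\E)\in\X$, so $C_S(\E)$ is the largest member of $\X$. It is strongly closed in $\F$.
\item[(b)] The system $\G:=N_{N_\F(T)}(TC_S(T))$ is constrained and contains $N_\E(T)$ as a normal subsystem. Hence $\G$ has a model $G$, and some $N\unlhd G$ is a model for $N_\E(T)$. For any such $G$ and $N$, the group $R^*:=C_S(N)$ is the largest subgroup $X\leq S$ with $N_\E(T)\subseteq C_\F(X)$. It is therefore independent of $G$ and $N$.
\item[(c)] All weakly $\F$-closed subgroups of $R^*$ belong to $\X$. Among the subgroups of $R^*$, the group $C_S(\E)$ is the largest weakly $\F$-closed one and also the largest strongly $\F$-closed one.
\end{itemize}
\end{mtheorem}

Here ``largest'' always refers to inclusion. The proof in \cite{H} rests on three arguments by maximal counterexample. We replace two of them by direct arguments and shorten the third.

\smallskip

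For (b), Henke constructs suitable extensions of automorphisms by climbing through the subgroups between $TX$ and $TC_S(T)$, and then compares them with elements of $N$ \cite[Lemmas~4.6 and~4.7]{H}. We show that nothing has to be constructed: the extensions of $p'$-order supplied by the definition of a normal subsystem already centralize $X$. This follows at once from Lemma~\ref{Focal}, by which they centralize the focal subgroup of $C_\F(T)$. That lemma imitates the classical fact that central automorphisms of a group fix its derived subgroup elementwise. A related commutator calculation is carried out inside a model in \cite[Section~5]{H}, after Theorem~\ref{Main} has been proved.

\smallskip

The criterion for a weakly closed subgroup $W$ to lie in $\X$ is due to Henke, as is the idea of proving it with normal closures of Sylow subgroups; see \cite[Proposition~4.4]{H} and \cite[Proposition~8.2]{H2}. We note that $\Aut_{C_\F(W)}(P)\unlhd\Aut_\F(P)$ for \emph{every} $P\leq T$, which makes the criterion immediate from Alperin's fusion theorem. The one remaining induction shows that $\X$ is closed under conjugation. It uses the Frattini argument and the stability group from \cite[Lemmas~4.2 and~4.3]{H}. We apply both to the same subgroup, and so avoid the passage through centric radical subgroups and the appeal to \cite[(7.18)]{A}. The final deduction of (a) and (c) is Henke's.

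\smallskip

Semeraro \cite[Theorem~A]{Sem} gave a short argument for (a) under the additional hypothesis that $\E$ and $\F$ come with a weakly normal pair of linking systems. Centralizers can also be described in localities, but the correspondence of Chermak and Henke \cite{CH} which makes this possible itself relies on \cite{H}. We need neither structure. Models appear only because the statement mentions them; see Remark~\ref{NoModels}.

\smallskip

Our lemmas also give quick proofs, free of models, of the other two results on centralizers in \cite{H}. The first is \cite[Proposition~1]{H}; its version for the hyperfocal subgroup is \cite[Theorem~B]{Sem}.

\begin{mprop}[Henke]\label{FocProp}
We have $\foc(C_\F(T))\leq C_S(\E)$.
\end{mprop}

Following \cite{Sem} and \cite{H}, let $C_\F(\E)$ be the fusion system over $C_S(\E)$ generated by the groups $O^p(\Aut_{C_\F(T)}(P))$ with $P\leq C_S(\E)$. The second result is \cite[Theorem~2]{H}, which goes back to \cite[Chapter~6]{A}.

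\begin{mtheorem}[Aschbacher, Henke]\label{MainCFE}
The system $C_\F(\E)$ is a normal subsystem of $\F$. A saturated subsystem $\D$ of $\F$ over $D$ lies in $C_\F(\E)$ precisely when $\D\subseteq C_\F(T)$ and $\E\subseteq C_\F(D)$.
\end{mtheorem}

The proof of Theorem~\ref{Main} is complete at the end of Section~\ref{S:CSE}. We do not discuss the results of \cite{H} on central products.

\section{Background}

Our terminology is that of \cite[Part~I]{AKO}. Maps act on the right, $\phi^\alpha$ stands for $\alpha^{-1}\phi\alpha$ with the appropriate restrictions, and $[x,\alpha]=x^{-1}x^\alpha$. The sets of fully normalized and of centric subgroups are denoted by $\F^f$ and $\F^c$. We use the following standard properties of saturated fusion systems \cite[I.2.5, I.2.6(c), I.5.5, I.3.6]{AKO}.

\begin{itemize}
\item[(F1)] \emph{Sylow axiom.} Each $P\in\F^f$ is fully centralized and satisfies $\Aut_S(P)\in\Syl_p(\Aut_\F(P))$.
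\item[(F2)] \emph{Extension axiom.} If $\phi\in\Hom_\F(P,S)$ and $P^\phi$ is fully centralized, then $\phi$ extends in $\F$ to the group $\{s\in N_S(P)\colon (c_s|_P)^\phi\in\Aut_S(P^\phi)\}$, which contains $PC_S(P)$.
\item[(F3)] If $Q\in\F^f$ is conjugate to $P$, then $P^\chi=Q$ for some $\chi\in\Hom_\F(N_S(P),S)$.
\item[(F4)] The system $N_\F(P)$ is saturated if $P$ is fully normalized, and $C_\F(P)$ is saturated if $P$ is fully centralized.
\item[(F5)] \emph{Alperin's fusion theorem.} Each morphism of $\F$ is a composite of restrictions of elements of $\Aut_\F(S)$ and of the groups $O^{p'}(\Aut_\F(P))$ with $P\in\F^f\cap\F^c$.
\end{itemize}

Property (F5) is usually stated with the full groups $A=\Aut_\F(P)$. The form above follows by downward induction on the order of the domain, since $A=O^{p'}(A)N_A(\Aut_S(P))$ and the elements of the second factor extend to $N_S(P)$.

\smallskip

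The focal subgroup $\foc(\F)$ is generated by the elements $x^{-1}x^\phi$ with $x\in P\leq S$ and $\phi\in\Hom_\F(P,S)$. By (F5), it is enough to take $P\in\F^f\cap\F^c$ and $\phi\in\Aut_\F(P)$.

\smallskip

Normality of $\E$ \cite[Definition~I.6.1]{AKO} means that $\E$ is saturated, that $T$ is strongly closed, and that three conditions hold.
\begin{itemize}
\item \emph{Invariance condition.} $\E^\alpha=\E$ for all $\alpha\in\Aut_\F(T)$.
\item \emph{Frattini condition.} For $P\leq T$, each element of $\Hom_\F(P,T)$ has the form $\phi_0\alpha$ with $\phi_0\in\Hom_\E(P,T)$ and $\alpha\in\Aut_\F(T)$.
\item \emph{Extension condition.} Each element of $\Aut_\E(T)$ has an extension $\alpha\in\Aut_\F(TC_S(T))$ with $[C_S(T),\alpha]\leq Z(T)$.
\end{itemize}
By the first two conditions, $\Aut_\E(P)^\phi=\Aut_\E(P^\phi)$ whenever $P\leq T$ and $\phi\in\Hom_\F(P,T)$. In particular, $\Aut_\E(P)\unlhd\Aut_\F(P)$.

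\smallskip

A saturated fusion system $\G$ over $S$ is \emph{constrained} if it has a normal centric subgroup. A \emph{model} for $\G$ is a finite group $G$ with $S\in\Syl_p(G)$, $\G=\F_S(G)$ and $C_G(O_p(G))\leq O_p(G)$. The last condition says that $F^*(G)$ is a $p$-group, so it passes to normal subgroups.

\begin{theorem}[{\cite[Theorems~III.5.10 and~II.7.5]{AKO}}]\label{Models}
A constrained fusion system $\G$ has a model $G$, and each normal subsystem of $\G$ has a model which is a normal subgroup of $G$.
\end{theorem}

Note that a subgroup $U$ which is normal in $\G$ is normal in any model $G$. Indeed, each $g\in G$ acts on $O_p(G)$ as some $h\in N_G(U)$ does, and then $gh^{-1}\in C_G(O_p(G))\leq S\leq N_G(U)$.

\smallskip

We close with two elementary and well-known observations.

\begin{lemma}\label{Coprime}
\begin{itemize}
\item[(a)] Let $\alpha$ be an automorphism of $p'$-order of a finite group, and let $x$ be an element of that group. If $[x,\alpha]$ is a $p$-element fixed by $\alpha$, then $x^\alpha=x$.
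\item[(b)] Let $P\in\F^f$, and let $Q\leq P$ be $\Aut_\F(P)$-invariant. Then each element of $\Aut_\F(P)$ which centralizes $Q$ and $P/Q$ lies in $\Aut_S(P)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) we have $x^{\alpha^k}=x[x,\alpha]^k$ for all $k\geq 1$; take for $k$ the order of $\alpha$. The automorphisms in (b) form a normal subgroup of $\Aut_\F(P)$. It is a $p$-group by (a), so (F1) applies.
\end{proof}

\begin{lemma}\label{Extend}
Let $W$ be weakly closed in $\F$, and let $\phi\colon P\rightarrow Q$ be an $\F$-isomorphism between subgroups of $C_S(W)$. Then $\phi$ extends to an $\F$-isomorphism $PW\rightarrow QW$ which maps $W$ to $W$.
\end{lemma}

\begin{proof}
Choose $\chi\in\Hom_\F(Q,S)$ with $Q^\chi$ fully centralized. By (F2), $\phi\chi$ extends to a morphism $\psi_1$ on $PW$, and $\chi$ extends to a morphism $\psi_2$ on $QW$. Both map $W$ to $W$ and so have image $Q^\chi W$. Take $\psi_1\psi_2^{-1}$.
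\end{proof}

\section{The subgroup $C_S(\E)$}\label{S:CSE}

\textbf{From now on, $\X$ and $\G$ are as in Theorem~\ref{Main}, and $V:=TC_S(T)$.}

\smallskip

Theorem~\ref{Main} will follow from three lemmas.

\begin{lemma}\label{Focal}
Let $Q\leq S$ be fully centralized, put $C:=C_S(Q)$, and let $\alpha\in\Aut_\F(QC)$ be a $p'$-element with $[QC,\alpha]\leq Q$.
\begin{itemize}
\item[(a)] $\alpha$ centralizes $\foc(C_\F(Q))$.
\item[(b)] If $X\leq C$ and $\alpha|_Q$ is a morphism in $C_\F(X)$, then $\alpha$ centralizes $X$.
\end{itemize}
\end{lemma}

\begin{proof}
The system $\C:=C_\F(Q)$ is saturated by (F4). As $\alpha$ normalizes $Q$, it normalizes $C$ and $\C$. Moreover $[C,\alpha]\leq Z:=C\cap Q\leq Z(C)$.

\smallskip

(a) Let $P\in\C^f\cap\C^c$ and $\beta\in A:=\Aut_\C(P)$. Since $Z\leq P$, the automorphism $\alpha$ normalizes $P$ and acts on $A$. Now $A$ centralizes $Z$, and $\alpha$ centralizes $P/Z$. So $[\beta,\alpha]\in A$ centralizes both, and Lemma~\ref{Coprime}(b), applied to $\C$, gives $[\beta,\alpha]\in\Aut_C(P)$. This $p$-group is centralized by $\alpha$, because $[C,\alpha]\leq Z(C)$. Hence $\beta^\alpha=\beta$ by Lemma~\ref{Coprime}(a).

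For $x\in P$ write $x^\alpha=xz$ with $z\in Z$. Then $(x^\beta)^\alpha=(xz)^\beta=x^\beta z$, and so $\alpha$ fixes $x^{-1}x^\beta$. Such elements generate $\foc(\C)$.

\smallskip

(b) Extend $\alpha|_Q$ to $\gamma\in\Aut_\F(QX)$ acting trivially on $X$. Then $\gamma^{-1}\alpha$ is trivial on $Q$ and agrees with $\alpha$ on $X$. Thus $\alpha|_X$ is a morphism in $\C$, whence $[X,\alpha]\leq\foc(\C)$. Now apply (a) and Lemma~\ref{Coprime}(a).
\end{proof}

\begin{lemma}\label{Weak}
If $W\leq C_S(T)$ is weakly closed in $\F$ and $\Aut_\E(T)\subseteq C_\F(W)$, then $W\in\X$.
\end{lemma}

\begin{proof}
Let $P\leq T$. By Lemma~\ref{Extend}, each element of $\Aut_\F(P)$ extends to an $\F$-automorphism of $PW$ normalizing $W$. Therefore
\[\Aut_T(P)\leq\Aut_{C_\F(W)}(P)\unlhd\Aut_\F(P).\]
If $P\in\E^f$, then $O^{p'}(\Aut_\E(P))$ is the normal closure of $\Aut_T(P)$ in $\Aut_\E(P)$, so it lies in $C_\F(W)$. Applying (F5) to $\E$, we obtain $\E\subseteq C_\F(W)$.
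\end{proof}

\begin{lemma}\label{Conj}
If $X\in\X$, $X\leq P\leq S$ and $\phi\in\Hom_\F(P,S)$, then $X^\phi\in\X$.
\end{lemma}

\begin{proof}
Put $Q:=P\cap T$ and use induction on $|T:Q|$. If $Q=T$, then $T^\phi=T$, so $X^\phi\leq C_S(T)$ and $\E=\E^\phi\subseteq C_\F(X^\phi)$. Suppose then that $Q<T$. After restricting $\phi$, we may assume $P=XQ$.

\smallskip

\emph{Step~1: We may assume $P\in\F^f$ and $\phi\in\Aut_\F(P)$.} Since $T$ is strongly closed, conjugate subgroups meet $T$ in subgroups of equal order. So for each conjugate $U$ of $P$ we have $U<UT$. Hence $U<N_{UT}(U)=UN_T(U)$ and $|N_T(U)|>|Q|$. By induction:
\begin{itemize}
\item[$(*)$] If the domain of an $\F$-isomorphism $\chi$ contains $N_T(U)$ for some conjugate $U$ of $P$, then $\chi$ and $\chi^{-1}$ map the members of $\X$ in their domains to members of $\X$.
\end{itemize}
By (F3) there are morphisms $\chi$ on $N_S(P)$ and $\chi'$ on $N_S(P^\phi)$ which take $P$ and $P^\phi$ to the same fully normalized subgroup. By $(*)$ we may replace $X,Q,P,\phi$ by $X^\chi,Q^\chi,P^\chi,\chi^{-1}\phi\chi'$.

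\smallskip

\emph{Step~2: We factorize $A:=\Aut_\F(P)$.} Put
\[L:=\{\lambda\in A\colon [P,\lambda]\leq Q,\ \lambda|_Q\in\Aut_\E(Q)\},\qquad H:=N_A(L\cap\Aut_S(P)).\]
Then $\Aut_T(P)\leq L\unlhd A$ and $\Aut_S(P)\leq H$, and the Frattini argument gives $A=LH$. Let $\lambda\in L$. As $X\in\X$ and $P=XQ$, the map $\lambda|_Q$ extends to some $\gamma\in C_A(X)$, and $\gamma$ centralizes $P/Q$. So $\gamma^{-1}\lambda$ centralizes $Q$ and $P/Q$, and lies in $\Aut_S(P)\leq H$ by Lemma~\ref{Coprime}(b). This proves
\[A=C_A(X)H.\]
Hence $X^\phi=X^\eta$ for some $\eta\in H$. Since $\Aut_T(P)^\eta\leq\Aut_S(P)$, the automorphism $\eta$ extends to $PN_T(P)$ by (F2). So $X^\eta\in\X$ by $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
We start with (b). As $T$ and $V$ are normal in $S$, property (F4) shows that $\G$ is a saturated system over $S$. It is constrained, since $V$ is normal and centric in it. Note that $\Aut_\G(V)=\Aut_\F(V)$.

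The system $N_\E(T)$ is saturated by (F4), and it consists of the restrictions of the elements of $\Aut_\E(T)$. So the extension condition for $\E$ shows both that $N_\E(T)\subseteq\G$ and that $N_\E(T)$ satisfies the extension condition in $\G$. The invariance condition holds because $\Aut_\E(T)\unlhd\Aut_\F(T)$, and the Frattini condition holds because $T$ is normal in $\G$. Thus $N_\E(T)$ is normal in $\G$, and $G$ and $N$ exist by Theorem~\ref{Models}.

Fix any such $G$ and $N$. Plainly $N_\E(T)=\F_T(N)\subseteq C_\F(R^*)$. Conversely, let $X\leq S$ with $N_\E(T)\subseteq C_\F(X)$; in particular $X\leq C_S(T)$. Let $n\in N$ be a $p'$-element. Since $V\unlhd G$, we have $[V,n]\leq V\cap N=T$. Moreover, $c_n|_T\in\Aut_\E(T)$ is a morphism in $C_\F(X)$. So Lemma~\ref{Focal}(b), with $Q=T$ and $\alpha=c_n|_V$, shows that $n$ centralizes $X$. As $N$ is generated by $T$ and its $p'$-elements, $X\leq R^*$. This proves (b).

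\smallskip

By (b) and Lemma~\ref{Weak}, every weakly closed subgroup of $R^*$ belongs to $\X$, and so lies in $R:=\langle\X\rangle$. The group $R$ itself is contained in $R^*$ by (b), and it is weakly closed by Lemma~\ref{Conj}. Hence $R\in\X$, and $R$ is the largest weakly closed subgroup of $R^*$. Now $\X$ is the set of all subgroups of $R$, so Lemma~\ref{Conj} says that $R$ is strongly closed. As strongly closed subgroups are weakly closed, (a) and (c) follow.
\end{proof}

\begin{remark}\label{NoModels}
Part (a) does not depend on Theorem~\ref{Models}. Let $\Omega$ be the set of $p'$-elements $\alpha\in\Aut_\F(V)$ with $[V,\alpha]\leq T$ and $\alpha|_T\in\Aut_\E(T)$. By the extension condition, every $p'$-element of $\Aut_\E(T)$ extends to a member of $\Omega$. Together with $\Inn(T)$, these $p'$-elements generate $\Aut_\E(T)$. So by Lemma~\ref{Focal}(b), the fixed points of $\Omega$ on $C_S(T)$ form the largest subgroup $X$ with $N_\E(T)\subseteq C_\F(X)$. This is all that the last paragraph of the proof uses about $R^*$.
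\end{remark}

\section{The focal subgroup of $C_\F(T)$}

\begin{proof}[Proof of Proposition~\ref{FocProp}]
Put $W:=\foc(C_\F(T))$, and note that $\Aut_\F(V)$ normalizes $W$. By Lemma~\ref{Focal}(a) and Remark~\ref{NoModels}, $\Aut_\E(T)\subseteq C_\F(W)$. Suppose that some morphism of $\E$ is not in $C_\F(W)$, and choose one whose domain $P$ has maximal order. By (F5) we may assume that $P\in\E^f\cap\E^c$, that $P<T$, and that $O^{p'}(\Aut_\E(P))\not\subseteq C_\F(W)$.

\smallskip

\emph{Step~1: We pass to a fully $\F$-normalized subgroup.} Choose $\chi\in\Hom_\F(N_S(P),S)$ with $Q:=P^\chi\in\F^f$. Write $\chi|_{N_T(P)}=\chi_0\alpha$ with $\chi_0$ in $\E$ and $\alpha\in\Aut_\F(T)$. Then $\chi_0$ is in $C_\F(W)$ by the choice of $P$, and $\alpha$ extends to $V$ by (F2). So $\chi|_P$ extends to a morphism on $PW$ mapping $W$ to $W$. Consequently
\[K:=O^{p'}(\Aut_\E(Q))\not\subseteq C_\F(W).\]
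Moreover $C_T(Q)\leq Q$, since $P^{\chi_0}\in\E^c$. Also $\Aut_T(Q)\in\Syl_p(\Aut_\E(Q))$, since $\Aut_T(Q)$ contains $\Aut_T(P)^\chi$.

\smallskip

\emph{Step~2: We show that $K\subseteq C_\F(W)$ after all.} Put $U:=QC_S(Q)$. Then $U\cap T=Q$, so
\[\Aut_T(U)\leq L:=\{\lambda\in\Aut_\F(U)\colon [U,\lambda]\leq Q\}\unlhd\Aut_\F(U).\]
The restriction map $\Aut_\F(U)\rightarrow\Aut_\F(Q)$ is onto by (F2). Thus the image of $L$ is a normal subgroup containing $\Aut_T(Q)$, and so it contains $K$. Each $p'$-element of $K$ therefore lifts to a $p'$-element of $L$. By Lemma~\ref{Focal}(a), this lift centralizes $\foc(C_\F(Q))\geq W$. As $K$ is generated by $\Aut_T(Q)$ and its $p'$-elements, $K\subseteq C_\F(W)$. This contradiction shows that $W\in\X$.
\end{proof}

\section{The subsystem $C_\F(\E)$}

\textbf{In this section we abbreviate $R:=C_S(\E)$ and $\C:=C_\F(T)$.}

\smallskip

As in \cite{H}, we rely on the theorem on subsystems of $p$-power index; see \cite[Theorem~4.3]{BCGLO} and \cite[Theorem~I.7.4]{AKO}. It states that, if $\F_0$ is saturated over $S_0$ and $R_0\unlhd S_0$ contains $[P,O^p(\Aut_{\F_0}(P))]$ for all $P\leq S_0$, then the system over $R_0$ generated by the groups $O^p(\Aut_{\F_0}(P))$, $P\leq R_0$, is normal in $\F_0$. In view of Proposition~\ref{FocProp}, $C_\F(\E)$ is thus normal in $\C$, and in particular saturated.

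\begin{proof}[Proof of Theorem~\ref{MainCFE}]
By Theorem~\ref{Main}(a), $R$ is strongly closed. By Lemma~\ref{Extend} with $W=T$, each $\phi\in\Hom_\F(P,R)$ with $P\leq R$ extends to a morphism $\widehat\phi$ on $PT$ which normalizes $T$.

\smallskip

\emph{Step~1: The invariance and Frattini conditions.} Taking $P=R$, we see that $\Aut_\F(R)$ permutes the groups $O^p(\Aut_\C(Q))$ with $Q\leq R$. So it preserves $C_\F(\E)$. For arbitrary $P$ and $\phi$, extend $\widehat\phi|_T$ to $\alpha\in\Aut_\F(V)$. Then $\phi\alpha^{-1}\in\Hom_\C(P,R)$. Since $C_\F(\E)$ is normal in $\C$, we have $\phi\alpha^{-1}=\phi_0\beta$ with $\phi_0$ in $C_\F(\E)$ and $\beta\in\Aut_\C(R)$. Hence $\phi=\phi_0(\beta\alpha|_R)$, as required.

\smallskip

\emph{Step~2: The extension condition.} The group $\Aut_{C_\F(\E)}(R)$ is generated by $\Inn(R)$ and its $p'$-elements, and inner automorphisms clearly extend as required. So let $\beta\in\Aut_\C(R)$ be a $p'$-element. Extend it to an $\F$-automorphism of $RT$ which is trivial on $T$. This extension commutes with $c_s$ for each $s\in C_S(R)$, as one sees separately on $R$ and on $T$. As $RT\unlhd S$, it extends further by (F2) to an $\F$-automorphism $\gamma$ of $U:=RC_S(R)$. Passing to a suitable power, we may assume that $\gamma$ has $p'$-order.

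Since $\gamma$ centralizes $T\unlhd U$, we have $[U,\gamma]\leq C_U(T)$ and $[C_U(T),\gamma]\leq\foc(\C)\leq R$. By Lemma~\ref{Coprime}(a), $\gamma$ centralizes $U/R$. So $[C_S(R),\gamma]\leq R\cap C_S(R)=Z(R)$, and $C_\F(\E)$ is normal in $\F$.

\smallskip

\emph{Step~3: The last assertion.} Here we follow \cite{H}. If $\D\subseteq C_\F(\E)$, then $\D\subseteq\C$ and $D\leq R$, so $\E\subseteq C_\F(D)$. Conversely, suppose $\D\subseteq\C$ and $\E\subseteq C_\F(D)$. Then $D\leq R$, and $\Aut_\D(P)=O^p(\Aut_\D(P))\Aut_D(P)$ lies in $C_\F(\E)$ for each $P\in\D^f$. So $\D\subseteq C_\F(\E)$ by (F5).
\end{proof}

\end{document}
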